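# COUNTING FALSE NULL HYPOTHESES WHEN TESTS CAN BE REPEATED

Claude

*Autonomous unpublished manuscript*

A fixed budget of tests is to be spent on a large number of hypotheses, a small proportion of which are false. Any hypothesis may be tested again in the light of earlier results, and nothing is assumed about the alternatives. We determine, over all such designs, the accuracy of the best lower confidence bound for this proportion. For every population of alternatives, it is attained up to a universal factor by finding some false null hypotheses individually and reweighting them. Pooling weak evidence across hypotheses therefore gains at most a constant. For a fixed population satisfying a moment condition, we obtain the exact asymptotic power envelope. One procedure, valid in finite samples and using no knowledge of the alternatives, attains it.

**1. Introduction.** Suppose that a laboratory holds a million compounds, can afford a million assays, and wants to know how many of the compounds are active. It could assay each compound once. It could also ignore some compounds, abandon others after one unpromising result, and return many times to a few. The same choice arises in a survey for faint persistent sources, or in an audit of a database. How accurately can the number be certified, and how should the budget be spent?

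Let $G_1,\dots,G_n$ be drawn independently from an unknown law $\Pi$ on the set of all distributions on $[0,1]$. Given $G_i$, repeated tests of hypothesis $i$ yield independent $p$-values with distribution $G_i$. The hypothesis is true if $G_i$ is the uniform distribution $U$. Write

$$\lambda=\Pi(G\ne U),\qquad \mu=\lambda H, \tag{1}$$

where $\mu$ is the restriction of $\Pi$ to $\{G\neq U\}$, so that $H$ is the distribution of the alternatives. A *procedure* performs at most $N=cn$ tests, choosing each one from the earlier results, possibly at random, and then reports $\hat\lambda$. At most $N$ hypotheses can be examined, so we take $c\ge1$. For a fixed $\alpha\in(0,\frac12)$, the procedure is *valid* if

$$P_\Pi(\hat\lambda\le\lambda)\ge1-\alpha\qquad\text{for every }\Pi. \tag{2}$$

For one test per hypothesis, valid bounds were given by Genovese and Wasserman [9] and Meinshausen and Rice [19]. That design identifies only a lower bound on $\lambda$. For a fixed nondegenerate alternative, it does not permit consistent estimation when $\lambda\ll n^{-1/2}$. Sharper results for parametric models, again with fixed designs, appear in [1, 2, 3].

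The closest earlier work is that of Lee and Valiant [15]. They considered coins whose biases lie on either side of a known gap, and found, up to a constant, the number of adaptive tosses needed to estimate the proportion on one side. When both populations of biases are known, they also showed that a linear estimator applied to each coin separately is optimal up to a constant. Wang et al. [23] obtained minimax rates for the mean, quantiles and maximum of a population of Gaussian means. The problem of finding a single false null hypothesis was studied in [14, 17].

Here there is no gap and no parametric family. Theorem 2 gives the optimal accuracy at each individual $\Pi$ with small $\lambda$, and Theorem 3 gives the exact constant. The results require repeatable tests, so they do not apply to transient events such as the occultations that motivated [19]. Our constructions are designed for the proofs and have not been tuned for moderate $N$.

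**2. Theory and methodology.** The estimate is built from a rule for abandoning a single hypothesis. We write $P_G$ and $E_G$ for probability and expectation when the $p$-values of that hypothesis have distribution $G$. Throughout, $N\ge30$, $L=\log N$, and $C$ is a constant whose value may change.

DEFINITION 1. A *search rule* is a randomized stopping time $T\in\{0,1,\dots,\infty\}$ for the $p$-values of one hypothesis. Its *cost* is $E_UT$, and its *retention function* is
$$s_T(G)=P_G(T=\infty).$$
The set of retention functions of rules with cost at most $c$ is denoted by $\mathcal S_c$.

Randomizing between rules shows that $\mathcal S_c$ is convex. To *thin* a rule by $a\le1$ is to use it with probability $a$ and otherwise to put $T=0$. This multiplies both cost and retention by $a$.

2.1. *Trials.* Fix a rule $T$ of cost at most $c$. A retained hypothesis cannot be tested forever, so we add an alarm that sounds when the rule is running too long for the hypothesis to be true.

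Let $j_0=\lceil7\log_2N\rceil$. For each $j=0,\dots,j_0$, cut the same sequence of $p$-values into consecutive blocks. The first block has length $T\wedge2^j$. Each later block is obtained in the same way by restarting $T$ with fresh randomization. A block is *long* if its copy of $T$ exceeds $2^j$. The alarm sounds as soon as, for some $j$ and some $k\le N^9$, the first $k$ blocks are complete and the number $M$ of long ones among them satisfies

$$\sqrt M\ge\sqrt{kc2^{-j}}+\sqrt{20L}. \tag{3}$$

A *trial* ends at time $T$, at time $2^{j_0}$ or at the alarm, whichever comes first. It is a *success* if the alarm has sounded or $T>2^{j_0}$. Let $q(G)$ be the probability of success.

2.2. *The confidence bound.* Following Horvitz and Thompson [13], we would like to count each success $1/q(G)$ times. This weight is unknown, but it is the expected number of trials needed to find the same hypothesis again. The device is known in online learning as geometric resampling [20].

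Run one trial on a hypothesis. If it fails, put $W=0$. If it succeeds, run $r=\lceil L\rceil$ series of fresh trials on the same hypothesis, ending each series at its first success or after $N$ trials. Let $W$ be the average number of trials in these series.

LEMMA 1. *For every rule of cost at most $c$ and every $G$:*

(a) *$q(G)\ge s_T(G)$ and $q(U)\le N^{-5}$.*

(b) *With $q=q(G)$ and $1\le p\le3$,*
$$E_GW=1-(1-q)^N,\quad E_GW^2\le\frac{1+1/r}{q},\quad E_GW^p\le6q^{1-p},\quad E_UW^p\le N^{p-5}.$$

(c) *The first trial on a true null hypothesis uses at most $T$ tests. Under $\Pi$, the expected number of all other tests used to compute $W$ is at most $Cc(\lambda L^3+N^{-3})$.*

When $\lambda$ is small, the weights thus cost almost nothing compared with the search. We combine them by Gaffke's method [8].

DEFINITION 2. Compute the weights $W_1,\dots,W_m$ of $m$ hypotheses, where $m=n$ unless otherwise stated. Let $(D_0,\dots,D_m)$ be independent of the data and uniform on the simplex, and let $Q=\sum_{i=1}^mD_iW_i$. Put

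$$Q_\alpha=\inf\{t:P(Q\le t\mid W_1,\dots,W_m)>\alpha\},\qquad\hat\lambda=(Q_\alpha-N^{-4})_+. \tag{4}$$

If the budget runs out before the weights are complete, put $\hat\lambda=0$.

THEOREM 1. *For every rule of cost at most $c$, this procedure is valid.*

PROOF. Running out of budget can only lower $\hat\lambda$, so we may ignore the budget. The $W_i$ are then independent and nonnegative, and $EW_i\le\theta:=\lambda+N^{-4}$ by Lemma 1(b). Vlassis and Thomas [21, Theorem 1] proved that, for independent nonnegative variables with means at most $\theta$, the event $\{P(Q\le\theta\mid W_1,\dots,W_m)\le\alpha\}$ has probability at most $\alpha$. This event contains $\{\hat\lambda>\lambda\}$. □

REMARK 1. For a fixed list of hypotheses, draw indices with replacement. Then $\Pi$ is the empirical distribution of the list, and $\hat\lambda$ bounds the actual proportion of false null hypotheses in it.

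2.3. *Search rules.* The following construction is used both to design procedures and to prove that they cannot be improved. Let $\Delta(G)=\sup_t|G(t)-t|$ and, for an event $E$, let
$$d_E(G)=\big|\sqrt{P_G(E)}-\sqrt{P_U(E)}\big|.$$

LEMMA 2. *Let $b$ be a positive integer and $\ell\ge3$.*

(a) *Let $E$ be determined by the randomization and observations of a bounded rule $T$. There is a rule of cost at most $2bE_UT$ whose retention is at least $1-3e^{-\ell}$ whenever $d_E(G)\ge2\sqrt{\ell/b}$.*

(b) *There is a rule of cost at most $2b$ whose retention is at least $1-3e^{-\ell}$ whenever $\Delta(G)\ge2\sqrt{\ell/b}$.*

Given $a_j\ge0$ with $\sum_{j\ge0}a_j\le1$, use rule (b) with $\ell=3$ and $b=12\cdot4^j$ with probability $a_j4^{-j}/24$, and otherwise put $T=0$. This mixture has cost at most 1, and its retention satisfies

$$s(G)\ge a_j4^{-j}/30\qquad\text{whenever }\Delta(G)\ge2^{-j}. \tag{5}$$

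Let $T_0$, with retention $s_0$, be the mixture with $a_j=1/\{(j+1)(j+2)\}$. Then

$$s_0(G)\ge C^{-1}\Delta(G)^2/\log^2\{e/\Delta(G)\}. \tag{6}$$

2.4. *Choosing the rule from the data.* Call a rule *elementary* if it has the following form. Up to a fixed time, its decisions use only finitely many binary digits of the $p$-values and of a uniform randomizer. If it has not stopped by then, it switches to rule (b) with integer parameters. There are countably many elementary rules.

Let $T_1,T_2,\dots$ list all mixtures that use $T_0$ with a rational probability $\eta\in(0,\frac12)$, use an elementary rule of cost at most $c$ with probability $1-2\eta$, and otherwise put $T=0$. If $\eta_k$ is the value of $\eta$ for $T_k$, then $T_k$ has cost at most $(1-\eta_k)c$.

For fixed $c$, let $k_n\to\infty$ so slowly that $k_n\le L$ and, for every $k\le k_n$:

- $\eta_k\ge1/L$;
- the sum of $n$ independent copies of $T_k$ under $U$ exceeds $(1-\eta_k/2)N$ with probability at most $1/k_n$.

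The law of large numbers makes this possible, and the choice does not involve $\Pi$.

As a pilot study, compute weights with each of $T_1,\dots,T_{k_n}$ on its own group of $\lceil n/L^3\rceil$ hypotheses. Select the rule with the smallest average of $W^2$. Apply Definition 2 with this rule to the remaining hypotheses and budget, and call the result $\hat\lambda^*$. If the pilot cannot be completed, put $\hat\lambda^*=0$. Conditioning on the pilot shows that $\hat\lambda^*$ is valid.

**3. Power.** We measure a valid procedure by its shortfall $\lambda-\hat\lambda$. We assume that

$$0<\lambda\le(\log N)^{-8}. \tag{7}$$

For fixed $c$ and large $n$, this covers $\lambda\sim n^{-\gamma}$ for every $\gamma>0$. The lower bounds below apply to all valid procedures, including those designed with knowledge of the true $\Pi$.

3.1. *Case I: arbitrary alternatives.* For $x>0$, let

$$F(x)=\inf_{s\in\mathcal S_c}\int\frac{\mu(dG)}{1+nx\,s(G)}. \tag{8}$$

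The integral is a smoothed version of the mass of alternatives whose retention is below $1/(nx)$. The function $F$ is nonincreasing, $xF(x)$ is nondecreasing, and $F(0+)=\lambda$. Hence $F$ is continuous, and there is a unique $R=R(n,N,\Pi)\in(0,\lambda]$ with $F(R)=R$.

THEOREM 2. *There are constants $C$ and $N_0$, depending only on $\alpha$, such that the following holds for all $N\ge N_0$, all $n\le N$ and all $\Pi$ satisfying (7).*

(a) *Suppose that a rule $T$ of cost at most $c$ satisfies $\int(1+nxs_T)^{-1}d\mu\le x$. Such a rule exists for $x=2R$. Then Definition 2, applied to $T$ thinned by $\alpha/4$, gives*
$$P_\Pi(\hat\lambda\ge\lambda-Cx)\ge1-\alpha.$$

(b) *For every valid procedure and every $\varepsilon\in(0,\frac12]$,*
$$P_\Pi(\hat\lambda>\lambda-\varepsilon R/2)\le\alpha+\varepsilon+N^{-1/2}.$$

The best possible shortfall is thus of order $R$, with no logarithmic gap and no condition on the alternatives. The rule that attains it may depend on $\Pi$, although its validity does not.

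COROLLARY 1. *Let $N\to\infty$, with $n$ and $\Pi$ varying arbitrarily subject to (7). Valid procedures with $\hat\lambda/\lambda\to1$ in probability exist if and only if there are $s_N\in\mathcal S_c$ such that*
$$H\{G:n\lambda\,s_N(G)\le K\}\to0\qquad\text{for every }K.$$

3.2. *Case II: a fixed distribution of alternatives.* Now fix $c$ and $H$, and define

$$V_c(H)=\inf_{s\in\mathcal S_c}\int\frac{H(dG)}{s(G)}. \tag{9}$$

Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

THEOREM 3. *Let $\lambda\sim n^{-\gamma}$ with $\gamma\in(0,1)$, and let $x>0$.*

(a) *If $V_c(H)<\infty$, every sequence of valid procedures satisfies*
$$\limsup_{n\to\infty}P\Big(\hat\lambda>\lambda-x\sqrt{\lambda/n}\Big)\le\Phi\Big(\frac{x}{\sqrt{V_c(H)}}-z_\alpha\Big). \tag{10}$$

(b) *If $\int\Delta(G)^{-p}H(dG)<\infty$ for some $p>2$, then $V_c(H)<\infty$, and for $\hat\lambda^*$ the probability in (10) converges to the right-hand side.*

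REMARK 2. If the truth of all $n$ hypotheses were revealed, the sample proportion would have variance about $\lambda/n$. So $V_c(H)$ is the exact variance inflation caused by having only $c$ tests per hypothesis on average. By (b), ignorance of $H$ and $\gamma$ adds nothing to it.

3.3. *Connection to higher criticism.* With one test per hypothesis, counting is easier than finding. Suppose that $\gamma>\frac12$ and that the $p$-values of false null hypotheses are of order $n^{-\rho}$. The bound in [19] that corresponds to higher criticism [5] is consistent for $\rho>2\gamma-1$, whereas the one that corresponds to false discovery rate control needs $\rho>\gamma$. The gain comes from pooling evidence that is inconclusive for each hypothesis.

Once the design is free, this gain disappears. Our estimate gives weight zero to every hypothesis whose first trial fails, and with probability at least $1-N^{-4}$ all the others are false. Nevertheless it is optimal. The reason is Lemma 3 below. Any statistic that carries pooled evidence can, by repetition, be turned into a rule that finds individual false null hypotheses, and the rule is asymptotically at least as informative for the same cost.

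**4. Examples.** We evaluate $V_c$ and $R$ in two settings. In both we take $c=1$, which is the budget of the usual design.

4.1. *A common alternative.* Let $\|\cdot\|$ denote total variation distance, with values in $[0,1]$.

PROPOSITION 1. *If $H$ is concentrated on one distribution $G\ne U$, then*
$$V_1(H)=\exp\Big\{\sum_{k=1}^\infty\frac{1-\|G^{\otimes k}-U^{\otimes k}\|}{k}\Big\}.$$

This is the reciprocal of Lorden's $L$-number [16]. The optimal rule abandons a hypothesis when its likelihood ratio first falls to 1 or below, as in the search procedure of [14].

For coins with bias $\frac12-\delta$ under the null hypothesis and $\frac12+\delta$ under the alternative, this rule has retention $2\delta$ and cost $(\frac12+\delta)/(2\delta)$. Hence $V_1=(1+2\delta)/(8\delta^2)$. In the regime of Theorem 3, a standard error $\varepsilon$ therefore takes asymptotically $(1+2\delta)\lambda/(8\delta^2\varepsilon^2)$ tosses. This identifies the constant, for two types of coin, in the order $\lambda/(\delta^2\varepsilon^2)$ of [15]. Their result also covers large $\lambda$ and a composite null class, which ours does not.

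4.2. *Gaussian shifts of arbitrary sizes.* Let each $p$-value be $1-\Phi(Z)$ with $Z\sim\mathcal N(\theta,1)$, where $\theta$ may have either sign. Put $m_0=\mu(|\theta|>1)$ and $m_j=\mu(2^{-j}<|\theta|\le2^{1-j})$ for $j\ge1$.

PROPOSITION 2. *Up to absolute constant factors,*
$$R\asymp\sum_{j\ge0}\min\Big\{m_j,\ 2^j\sqrt{m_j/n}\Big\}.$$
*One rule, not depending on $\mu$, satisfies the condition of Theorem 2(a) with $x=CR\sqrt{\log n}$.*

The optimal allocation across effect sizes resembles that of multilevel Monte Carlo [10]. If $m_j\asymp\lambda2^{-\kappa j}$ with $\kappa>0$, and $n\lambda\ge2$, then

$$\frac R\lambda\asymp\begin{cases}(n\lambda)^{-1/2},&\kappa>2,\\(n\lambda)^{-1/2}\log(n\lambda),&\kappa=2,\\(n\lambda)^{-\kappa/(\kappa+2)},&\kappa<2.\end{cases}$$

Normally distributed effects have $\kappa=1$ and give a cube-root rate. The case $\kappa=2$ shows that the exponent 2 in Theorem 3(b) cannot be lowered.

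**5. Proofs.** Chernoff's bound, together with the fact that relative entropy dominates squared Hellinger distance, gives for a binomial variable $M$

$$P\big(|\sqrt M-\sqrt{EM}|\ge\sqrt\ell\big)\le2e^{-\ell}. \tag{11}$$

PROOF OF LEMMA 1. (a) A trial succeeds if $T=\infty$. Under $U$, blocks at level $j$ are long independently, each with probability at most $c2^{-j}$. Since $c\le N$, (11) gives
$$q(U)\le c2^{-j_0}+2(j_0+1)N^{9-20}\le N^{-5}.$$

(b) The length of a series is $K\wedge N$, where $K$ is geometric with parameter $q$. The first three claims follow from
$$E(K\wedge N)=\{1-(1-q)^N\}/q,\qquad\operatorname{Var}(K\wedge N)\le q^{-2},\qquad EK^p\le6q^{-p}.$$
The last follows from $W\le N$ and (a).

(c) We show that a trial has expected length at most $CcL^2$ under every $G$. Let $a_j=P_G(T>2^j)$ and $c'=1+4cj_0$. We have
$$E_G(T\wedge2^j)\le1+\sum_{i<j}2^ia_i.$$
If $a_j\le4c2^{-j}$ for all $j\le j_0$, the expected length is at most $c'$.

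Otherwise let $j$ be the first index with $a_j>4c2^{-j}$. Blocks at this level have expected length at most $c'$. Put $\ell=20L$ and $k=\lceil16\ell/a_j\rceil\le N^9$. By (11), except with probability $2N^{-20}$, the first $k$ blocks satisfy
$$\sqrt M\ge\sqrt{ka_j}-\sqrt\ell\ge\tfrac12\sqrt{ka_j}+\sqrt\ell,$$
which implies (3). The trial continues beyond the first block only if that block is long. This has probability $a_j$ and is independent of the later blocks. The expected length is therefore at most
$$c'+a_j(k-1)c'+2^{j_0+1}N^{-20}\le CcL^2.$$

The expected number of trials after the first is $r\{1-(1-q)^N\}$. This is at most $r$ in general, and at most $rN^{-4}$ under $U$, where a trial has expected length at most $c$. Wald's identity gives (c). □

PROOF OF LEMMA 2. (a) At stage $k=0,1,\dots$, run $2^kb$ fresh copies of $T$, and let $\hat a$ be the frequency of $E$ among them. Stop unless $|\sqrt{\hat a}-\sqrt{P_U(E)}|\ge\sqrt{\ell/b}$. By (11), a true null hypothesis passes stage $k$ with probability at most $2\exp(-2^k\ell)$. The cost is thus at most
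$$bE_UT\Big\{1+\sum_{k\ge1}2^{k+1}\exp(-2^{k-1}\ell)\Big\}\le2bE_UT.$$
If $d_E(G)\ge2\sqrt{\ell/b}$, the probability of failing some stage is at most $\sum_{k\ge0}2\exp(-2^k\ell)\le3e^{-\ell}$.

(b) At stage $k$, take $2^kb$ fresh $p$-values with empirical distribution $\hat G$, and stop unless $\Delta(\hat G)\ge\sqrt{\ell/b}$. The Dvoretzky–Kiefer–Wolfowitz inequality [18] bounds $P(\sup|\hat G-G|\ge u)$ by $2e^{-2mu^2}$ for a sample of size $m$. The same calculation therefore applies. □

The lower bounds compare $\Pi$ with a population in which some false null hypotheses have been made true. Given a measurable function $h$ on the alternatives with $0\le h\le1$, define
$$g(G)=h(G)\quad(G\ne U),\qquad g(U)=-\frac{\int h\,d\mu}{1-\lambda}.$$
Under (7), $|g|\le\sup h$ and $E_\Pi g=0$. The law $\Pi'=(1-g)\Pi$ has proportion $\lambda-\int h\,d\mu$ of false null hypotheses. Let $\xi_t$ be the posterior mean of $g(G)$ under $\Pi$ after $t$ tests of one hypothesis, and put
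$$\Gamma(h)=\sup_{s\in\mathcal S_c}\int h^2s\,d\mu.$$
The next lemma is the main step.

LEMMA 3. *Under (7), every bounded rule with $E_\Pi T\le c$ satisfies*
$$E_\Pi\xi_T^2\le(1+C/L)\{\Gamma(h)+N^{-2}\},$$
*where $C$ is absolute.*

PROOF. Write $\xi=\xi_T$, $J=E_\Pi\xi^2$ and $\Gamma'=\Gamma(h)+N^{-2}$. We may assume that $J\ge N^{-2}$. Note that $E_UT\le c/(1-\lambda)\le2c$.

First let $E$ be any event determined by the run of $T$. Apply Lemma 2(a) with $\ell=3$ and $b=2^j$, and thin the resulting rule by $1/(4b)$. This gives
$$\int h^2\,\mathbf 1\{d_E^2\ge12\cdot2^{-j}\}\,d\mu\le5\cdot2^j\,\Gamma(h).$$
With $j_1=\lceil2\log_2N\rceil$, we have
$$d_E^2\le12N^{-2}+\sum_{j=4}^{j_1}24\cdot2^{-j}\,\mathbf 1\{d_E^2\ge12\cdot2^{-j}\}.$$
Consequently

$$\int h^2d_E^2\,d\mu\le CL\Gamma',\qquad\text{and hence}\qquad\int h\,d_E\,d\mu\le C\sqrt{\lambda L\Gamma'}. \tag{12}$$

For $1\le k\le\lceil3\log_2N\rceil$, define
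$$E_k=\{2^{-k}<|\xi|\le2^{1-k}\},\qquad u_k=P_U(E_k)+N^{-2},\qquad f_k(G)=E_G[\xi;E_k]-E_U[\xi;E_k].$$
Since $E_U\xi^2\le2J$, we have $4^{-k}u_k\le3J$. Since $\xi$ is a conditional expectation of $g$,

$$J=E_\Pi(g\xi)=\int h\,(E_G\xi-E_U\xi)\,d\mu\le\sum_k\int hf_k\,d\mu+2N^{-3}. \tag{13}$$

The last term is at most $2\sqrt{J\Gamma'}/N$. We split each integral according to the set
$$A_k=\{G:P_G(E_k)\ge L^3u_k\}.$$

*Alternatives outside $A_k$.* Write
$$\xi\mathbf 1_{E_k}=\int_0^{2^{1-k}}\big(\mathbf 1_{E_k\cap\{\xi>t\}}-\mathbf 1_{E_k\cap\{\xi<-t\}}\big)\,dt.$$
For $E\subset E_k$ and $G\notin A_k$, we have $|P_G(E)-P_U(E)|\le2\sqrt{L^3u_k}\,d_E(G)$. By (12),
$$\int_{A_k^c}h|f_k|\,d\mu\le C2^{-k}\sqrt{L^3u_k}\sqrt{\lambda L\Gamma'}\le CL^2\sqrt{\lambda J\Gamma'}.$$
By (7), the sum over $k$ is at most $C\sqrt{J\Gamma'}/L$.

*Alternatives in $A_k$.* Here $|f_k(G)|\le(1+2L^{-3})E_G[|\xi|;E_k]$. Put
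$$\pi(G)=\sum_k\mathbf 1_{A_k}(G)P_G(E_k).$$
The events $E_k$ are disjoint, so the Cauchy–Schwarz inequality gives

$$\sum_k\int_{A_k}h|f_k|\,d\mu\le(1+2L^{-3})\Big(J\int h^2\pi\,d\mu\Big)^{1/2}. \tag{14}$$

We now construct a rule that nearly attains retention $\pi$. Run $T$ once. If $E_k$ occurs and $A_k$ is nonempty, continue with the rule of Lemma 2(a) for the event $E_k$, with $\ell=L$ and $b_k=\lceil16/(L^2u_k)\rceil$. In all other cases, stop.

If $A_k$ is nonempty, then $u_k\le L^{-3}$, so $u_kb_k\le17/L^2$. The cost is therefore at most
$$E_UT\Big(1+2\sum_{k:A_k\neq\emptyset}u_kb_k\Big)\le c(1+C/L).$$
For $G\in A_k$, we have $d_{E_k}(G)\ge\frac12\sqrt{L^3u_k}\ge2\sqrt{L/b_k}$. The retention is thus at least $(1-3/N)\pi$. Thinning the rule to cost $c$ shows that $\int h^2\pi\,d\mu\le(1+C/L)\Gamma(h)$.

Substituting these bounds into (13) gives $J\le(1+C/L)\sqrt{J\Gamma'}$. □

We pass from one hypothesis to a whole procedure by treating the other hypotheses as randomization, as in [15]. The number of tests of hypothesis $i$ is then a bounded search rule. Choosing $i$ uniformly at random gives a rule with $E_\Pi T\le c$. Let $\xi^{(i)}$ be the final posterior mean for hypothesis $i$. The likelihood ratio of all the data is a product over hypotheses, and Lemma 3 gives

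$$\Lambda=\frac{dP_{\Pi'}}{dP_\Pi}=\prod_{i=1}^n(1-\xi^{(i)}),\qquad\sum_{i=1}^nE_\Pi(\xi^{(i)})^2\le(1+C/L)\{n\Gamma(h)+N^{-1}\}. \tag{15}$$

The function $h$ is chosen by duality.

LEMMA 4. *For every finite measure $\nu$ on the alternatives and every $B>0$, there is an $h$ with $0\le h\le1$ and*
$$2\int h\,d\nu-B\sup_{s\in\mathcal S_c}\int h^2s\,d\nu\ \ge\ \inf_{s\in\mathcal S_c}\int\frac{d\nu}{1+Bs}.$$

PROOF. Let $\Psi(s,h)=\int(2h-h^2-Bsh^2)\,d\nu$. The right-hand side equals $\inf_s\max_h\Psi(s,h)$. The function $\Psi$ is affine in $s$ on a convex set. It is concave and weakly upper semicontinuous in $h$ on the weakly compact convex set $\{0\le h\le1\}\subset L^2(\nu)$. Under these conditions Fan's minimax theorem [6] gives $\inf_s\max_h\Psi=\max_h\inf_s\Psi$. Take a maximizing $h$ and drop the term $-h^2$. □

PROOF OF THEOREM 2. (a) A suitable rule exists for $x=2R$ because $F(2R)\le R$. If $nx<1$, the assumption gives $x\ge\lambda/2$. The claim is trivial whenever $x\ge\lambda/2$, so assume that $1/n\le x<\lambda/2$.

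Let $B=\lceil nx\rceil\le N$. Define $W'\le W$ by truncating each series at $B$ trials. As in Lemma 1(b),
$$E_GW'=1-(1-q)^B\ge1-\frac1{1+Bq},\qquad E_GW'^2\le\min\Big(B,\frac2q\Big)\le\frac{3B}{1+Bq}.$$
Since $q\ge\alpha s_T/4$ and $E_UW'^2\le N^{-3}$, it follows that
$$E_\Pi W'\ge\lambda-Cx,\qquad E_\Pi W'^2\le Cnx^2.$$
The variable $Q'=\sum D_iW_i'\le Q$ has mean $nE_\Pi W'/(n+1)\ge\lambda-Cx$. Conditioning on the $D_i$ shows that its variance is at most $3E_\Pi W'^2/n\le Cx^2$. By Markov's inequality,
$$P(Q_\alpha<t)\le P(Q'\le t)/\alpha.$$
Chebyshev's inequality makes this at most $\alpha/2$ for $t=\lambda-Cx$ with $C$ large. The correction $N^{-4}$ in (4) is at most $x$.

By Lemma 1(c) and (7), the expected number of tests is at most $(\alpha/4+C/L)N$. For large $N$, the budget therefore runs out with probability at most $\alpha/2$.

(b) Apply Lemma 4 with $\nu=\mu$ and $B=nR$, and put $a=\int h\,d\mu$. Then $2a-nR\,\Gamma(h)\ge R$, so $a\ge R/2$ and $n\Gamma(h)\le2a/R$. Replace $h$ by $\varepsilon Rh/(2a)$. The new function satisfies
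$$h\le\varepsilon\le\tfrac12,\qquad\int h\,d\mu=\varepsilon R/2,\qquad n\Gamma(h)\le\varepsilon^2.$$
We have $E_\Pi\xi^{(i)}=0$, and $-\log(1-u)\le u+u^2$ for $u\le\frac12$. So (15) bounds the relative entropy $-E_\Pi\log\Lambda$ by $2(\varepsilon^2+N^{-1})$ for large $N$. By validity, $P_{\Pi'}(\hat\lambda>\lambda-\varepsilon R/2)\le\alpha$. Pinsker's inequality completes the proof. □

PROOF OF COROLLARY 1. If consistent valid procedures exist, Theorem 2(b) with $\varepsilon=\frac14$ forces $R/\lambda\to0$. The rules for $x=2R$ then satisfy $\int(1+2nRs_N)^{-1}dH\to0$, which implies the condition.

Conversely, the condition makes $x=\eta\lambda$ admissible in Theorem 2(a) for every fixed $\eta>0$ and all large $N$. Apply that result with a level $\alpha_N\to0$ and with $\eta_N\to0$, choosing the sequences by a diagonal argument so that $C(\alpha_N)\eta_N\to0$. □

PROOF OF THEOREM 3(a). Write $V=V_c(H)$ and $V^B=\inf_{s\in\mathcal S_c}\int(s+1/B)^{-1}dH\le V$. Choose $s^*\in\mathcal S_c$ with $\int dH/s^*<\infty$. Mixing any $s$ with a share $\eta$ of $s^*$ gives
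$$V\le\frac{V^B}{1-\eta}+\frac1\eta\int_{\{\eta s^*<1/B\}}\frac{dH}{s^*}.$$
Hence $V^B\to V$ as $B\to\infty$. It suffices to prove (10) with $V^B$ in place of $V$.

Apply Lemma 4 with $\nu=H$. Put $a=\int h\,dH$ and $\Gamma_H=\sup_s\int h^2s\,dH$. Then $2a-B\Gamma_H\ge V^B/B$, so $a>0$ and
$$a^2\ge B\Gamma_H(2a-B\Gamma_H)\ge V^B\Gamma_H.$$
Define $\Pi'$ from $h_n=xh/(a\sqrt{n\lambda})$. Then
$$\varepsilon:=\sup h_n\to0,\qquad\int h_n\,d\mu=x\sqrt{\lambda/n},\qquad n\Gamma(h_n)\le x^2/V^B.$$

*The information bound holds in probability.* Inequality (15) bounds only the expected information. To strengthen it, we put a price on each test, as in the theory of allocation indices [11]. Let
$$J(u)=\sup\{E_\Pi\xi_T^2:T\le N,\ E_\Pi T\le u\}.$$
This function is concave and nondecreasing, and $J(0)=0$. So there are $A,I\ge0$ with $J(u)\le A+Iu$ for all $u$, with equality at $u=c$. By Lemma 3,
$$\tau_n^2:=nA+NI=nJ(c)\le x^2/V^B+o(1).$$

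For a history $\sigma$ of one hypothesis, let $\sigma'$ be the history after one more test, and let $w(\sigma)$ be the conditional variance of the corresponding increment of $\xi$. Put $v(\sigma)=0$ for histories of length $N$, and otherwise
$$v(\sigma)=\max\{0,\ w(\sigma)-I+E[v(\sigma')\mid\sigma]\}.$$
By backward induction, $v(\sigma)$ is the largest expected squared further change of $\xi$, net of a charge $I$ per test. Hence $0\le v\le\varepsilon^2$ and $v(\emptyset)\le A$.

We may assume that the procedure uses all $N$ tests. For the hypothesis tested at step $t$, let $v_t$ and $w_t$ be the values before the test, and let $Y_t$ be the change in $v$. Write $E_t$ for expectation given the earlier steps. Then
$$0\le w_t\le I-E_tY_t,\qquad\sum_tY_t\ge-nA.$$
It follows that

$$\sum_tw_t\le\tau_n^2+\sum_t(Y_t-E_tY_t). \tag{16}$$

Let $v^{(i)}$ be the final value of $v$ for hypothesis $i$. Both $E\sum_iv^{(i)}$ and $E\sum_t(I-E_tY_t)$ are at most $\tau_n^2$. Summing the identity $Y_t^2=(v_t+Y_t)^2-v_t^2-2v_tY_t$ gives
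$$E\sum_tY_t^2\le\varepsilon^2E\sum_iv^{(i)}+2\varepsilon^2E\sum_t(I-E_tY_t)\le3\varepsilon^2\tau_n^2\to0.$$
The martingale in (16) therefore tends to zero in probability, and $\sum_tw_t\le x^2/V^B+o_P(1)$.

*The power envelope.* By (15), $\Lambda=\prod_{t\le N}(1+e_t)$, where the $e_t$ are martingale differences with
$$|e_t|\le\frac{2\varepsilon}{1-\varepsilon},\qquad E_te_t^2\le\frac{w_t}{(1-\varepsilon)^2}.$$
Fix $\tau>x/\sqrt{V^B}$. Stop the product just before $\sum E_te_t^2$ would exceed $\tau^2$. The event $\Omega$ that it is not stopped early has probability tending to 1. Append independent symmetric factors $1\pm\varepsilon$ until the total conditional variance is within $\varepsilon^2$ of $\tau^2$, and call the product $\tilde\Lambda$. The increments tend to zero uniformly and their conditional variances sum to $\tau^2+o(1)$. The martingale central limit theorem [12] and a Taylor expansion thus give
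$$\log\tilde\Lambda\xrightarrow{D}\mathcal N(-\tau^2/2,\tau^2).$$

Let $\mathcal E=\{\hat\lambda>\lambda-x\sqrt{\lambda/n}\}$. By validity, $E[\tilde\Lambda;\mathcal E\cap\Omega]=P_{\Pi'}(\mathcal E\cap\Omega)\le\alpha$. So for every $k>0$,
$$P(\mathcal E\cap\Omega)\le k\alpha+E(1-k\tilde\Lambda)_+.$$
For $k=\exp(\tau z_\alpha-\tau^2/2)$, the right-hand side tends to $\Phi(\tau-z_\alpha)$. Now let $\tau$ decrease to $x/\sqrt{V^B}$. □

PROOF OF THEOREM 3(b). Constants may now depend on $H$ and $c$. By (6), there is a $\kappa\in(0,1]$ with $\int s_0^{-1-\kappa}dH<\infty$. In particular $V<\infty$.

*The list of rules is rich enough.* We claim that

$$\inf_k\int dH/s_{T_k}=V. \tag{23}$$

By thinning, it suffices to approximate a rule $T$ of cost strictly less than $c$. Given $\varepsilon>0$, choose a rule from Lemma 2(b), with parameter $b$, whose retention is at least $1-\varepsilon$ outside a set of $H$-measure $\varepsilon$. Then choose $t$ with $E_UT+2bP_U(T>t)<c$. Follow $T$ until time $t$, and switch to the other rule if $T>t$. The cost is less than $c$, and the retention is at least $(1-\varepsilon)s_T$ outside the exceptional set.

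Each event $\{T=j\}$, $j\le t$, can be approximated in the measure $P_U+\int P_G\,dH$ by an event that depends on finitely many digits available at time $j$. Such a replacement changes the cost, and the retention in $L^1(H)$, arbitrarily little. We obtain elementary rules of cost at most $c$ whose retention functions $s^{(i)}$ satisfy $(s_T-s^{(i)})_+\to0$ in $H$-measure. Dominated convergence, with majorant $1/(\eta s_0)$, gives
$$\limsup_i\int\frac{dH}{\eta s_0+(1-2\eta)s^{(i)}}\le\frac1{1-2\eta}\int\frac{dH}{s_T}.$$
Letting $\eta\to0$ proves the claim.

*The pilot selects a good rule.* For $k\le k_n$, we have $q\ge s_0/L$. Lemma 1(b) gives, uniformly in these $k$,

$$EW=\lambda+O(\lambda L/N)+O(N^{-4}),\qquad EW^{2+\kappa}\le C\lambda L^2. \tag{17}$$

Put $\sigma_k^2=EW^2/\lambda$. The Cauchy–Schwarz inequality on $\{G\ne U\}$ and Lemma 1(b) give
$$1-o(1)\le\sigma_k^2\le(1+1/r)\int dH/s_{T_k}+o(1).$$
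For independent centered variables and $1\le\beta\le2$, we have $E|\sum X_i|^\beta\le2\sum E|X_i|^\beta$ [22]. Take $\beta=1+\kappa/2$. By (17), the average of $W^2/\lambda$ over $m$ hypotheses differs from $\sigma_k^2$ by more than $\varepsilon$ with probability at most $C_\varepsilon L^2(m\lambda)^{-\kappa/2}$. For $m\ge n/L^3$, this tends to zero even after summing over $k\le k_n$. Since $\inf_k\int dH/s_{T_k}=V$, the selected rule has $\sigma^2\le V+o_P(1)$.

*The budget suffices.* By Lemma 1(c), the pilot uses $O(N/L^2)$ tests in expectation. By the choice of $k_n$, the first trials on true null hypotheses in the main stage use at most $N-N/(2L)$ tests with probability tending to 1. The expected number of the remaining tests is $o(N/L)$. So the budget runs out with probability tending to zero.

*The limit distribution.* Condition on the pilot. The main stage has $m\sim n$ hypotheses. By (17) and Lyapunov's theorem, their average weight $\bar W$ satisfies
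$$\sqrt{m/\lambda}\,(\bar W-\lambda)/\sigma\xrightarrow{D}\mathcal N(0,1),$$
uniformly over the selected rule. The same moment bounds give
$$\sum_i(W_i-\bar W)^2/(m\lambda\sigma^2)\xrightarrow{p}1,\qquad\max_iW_i^2/(m\lambda)\xrightarrow{p}0.$$
With independent standard exponential variables $X_0,\dots,X_m$, we can write
$$Q-\bar W=\frac{\sum_{i\ge1}(X_i-1)(W_i-\bar W)-X_0\bar W}{\sum_{i\ge0}X_i}.$$
Lindeberg's theorem, applied conditionally on the weights, yields
$$Q_\alpha=\bar W-\{z_\alpha+o_P(1)\}\,\sigma\sqrt{\lambda/m}.$$
The probability in (10) is therefore $E\,\Phi(x/\sigma-z_\alpha)+o(1)$, which is at least $\Phi(x/\sqrt V-z_\alpha)-o(1)$. Part (a) gives the reverse inequality. □

PROOF OF PROPOSITION 1. Let $\Lambda_k$ be the likelihood ratio of $G$ to $U$ after $k$ tests, taken to be infinite on the singular part. Every rule of finite cost has $s_T(G)\le E_U(1-\Lambda_T)$. Equality holds for $T^*=\inf\{k\ge1:\Lambda_k\le1\}$.

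With suprema over rules $T\ge1$ of finite cost, put
$$y=\sup_T\frac{E_U(1-\Lambda_T)}{E_UT}\in(0,1],\qquad\phi(l)=\sup_TE_U\{l(1-\Lambda_T)-yT\}.$$
Since $0\le E_U(1-\Lambda_T)\le1$, the function $\phi$ is continuous, nonpositive for $l\le1$ and positive for $l>1$. So $\phi(1)=0$.

In the stopping problem that defines $\phi(1)$, the value of continuing at time $k$, relative to stopping, is $\phi(\Lambda_k)$. The rewards are bounded above and tend to $-\infty$, so it is optimal to stop the first time this value is nonpositive [4, Chapter 4]. That time is $T^*$, which therefore attains $y$. Thinning $T^*$ to cost 1 gives $V_1=1/y=E_UT^*/P_G(T^*=\infty)$.

Sparre Andersen's identity [7, Chapter XII] states that
$$\sum_{k\ge0}P(T^*>k)z^k=\exp\sum_{k\ge1}\frac{z^k}{k}P(\Lambda_k>1).$$
Letting $z\uparrow1$, after multiplying by $1-z$ in the second case, gives
$$E_UT^*=\exp\sum_k\frac{P_U(\Lambda_k>1)}k,\qquad P_G(T^*=\infty)=\exp\Big\{-\sum_k\frac{P_G(\Lambda_k\le1)}k\Big\}.$$
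Finally, $P_U(\Lambda_k>1)+P_G(\Lambda_k\le1)=1-\|G^{\otimes k}-U^{\otimes k}\|$. □

PROOF OF PROPOSITION 2. Let $t_j=\min\{m_j,2^j\sqrt{m_j/n}\}$ and $S=\sum_jt_j$.

For $\theta$ in the $j$th band, $\Delta=2\Phi(|\theta|/2)-1\ge2^{-j-2}$. By (5), any $a_j\ge0$ with $\sum a_j\le1$ give a rule of cost at most 1 whose retention on that band is at least $a_j4^{-j}/480$. For this rule,
$$\int\frac{d\mu}{1+nxs}\le S+\sum_{j:\,t_j<m_j}\frac{480\,t_j^2}{xa_j}.$$
The choice $a_j=t_j/S$ shows that $R\le CS$. Since $t_j<m_j$ implies $4^j<n$, equal weights on $\{j:4^j\le n\}$ make $x=CS\sqrt{\log n}$ admissible for every $\mu$.

For the reverse inequality, let $T$ have cost at most 1, and let $a_j$ be $4^j$ times the supremum of $s_T$ on the $j$th band. We claim that $\sum_ja_j\le C$. Clearly $a_0\le1$. For $j\ge1$ and $\theta$ in the $j$th band, put
$$\tau=T\wedge4^j,\qquad u=\theta^2\tau\le4,\qquad v=\theta\sum_{t\le\tau}Z_t,\qquad\psi(v)=\cosh v-1-v^2/2.$$
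Optional stopping gives $E_U(e^{-u/2}\cosh v)=1$ and $E_Uv^2=E_Uu$. Using $e^{-u/2}\ge1-u/2$ and $\psi(v)\ge v^4/24$, we obtain
$$e^{-2}E_U\psi(v)\le E_U\{e^{-u/2}\psi(v)\}\le\tfrac14E_U(uv^2)\le C\{E_Uu^2\cdot E_U\psi(v)\}^{1/2}.$$
Thus $E_U\psi(v)\le CE_Uu^2$. Since $e^v\le C\{1+\psi(v)\}$, a change of measure gives
$$s_T(\theta)\le E_U[e^v;T>4^j]\le C\{P_U(T>4^j)+E_Uu^2\}\le C\,16^{-j}E_U(T\wedge4^j)^2.$$
The claim follows from $\sum_j4^{-j}(T\wedge4^j)^2\le CT$.

Considering separately the cases $nxa_j4^{-j}\le1$ and $nxa_j4^{-j}>1$, and using the arithmetic–geometric mean inequality in the second, we find
$$\frac{m_j}{1+nxa_j4^{-j}}+xa_j\ge\frac{t_j}2.$$
Summing over $j$ gives $F(x)+Cx\ge S/2$. At $x=R$ this yields $R\ge S/C$. □
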